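# Supersaturation between the Turán Densities

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $g_F(p)$ be the least possible density of a graph $F$ in a large graph of edge density $p$. For cliques, $g_F$ is given by the clique density theorem. For other connected graphs containing a triangle, its non-zero values seem to have been known only at Turán densities $1-1/k$.

We determine $g_F$ on an entire interval $[p_0,1]$ whenever $F$ contains a triangle, has no even hole, and has sufficiently many two-edge paths per triangle. This covers all large books and odd wheels. For *every* graph $F$ containing a triangle, we determine $g_F$ on an interval ending at each large Turán density. In both results we also describe the minimizers.

*Keywords:* Clique Density Theorem, Color-Critical Graph, Graphon, Supersaturation

## 1. Introduction

The *supersaturation function* $h_F(n,q)$ is the least number of copies of $F$ in a graph with $n$ vertices and $\mathrm{ex}(n,F)+q$ edges. Lovász and Simonovits [9] found it for cliques when $q=o(n^2)$. Following Mubayi [10], Pikhurko and Yilma [12] found its asymptotics in that range for all color-critical graphs.

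When $q=\Theta(n^2)$, the problem is to compute
$$g_F(p)=\min\{t(F,W): W \text{ a graphon},\ t(K_2,W)=p\},$$
where $t$ denotes homomorphism density (see [8]). Indeed, if $\mathrm{ex}(n,F)+q=(p+o(1))n^2/2$, then $h_F(n,q)=(g_F(p)/\mathrm{Aut}(F)+o(1))\,n^{v(F)}$. We call a graphon attaining this minimum a *minimizer*.

Razborov [13], Nikiforov [11] and Reiher [14] determined $g_F$ for cliques. Results for other non-bipartite graphs mostly concern the Turán densities $1-1/k$. Bennett, Dudek, Lidický and Pikhurko [2] showed that Turán graphs are optimal for $C_5$, and Im, Kim and Yang [5] did so for all odd cycles. Kim [6] proved that Turán graphs are optimal for all large $k$ exactly when the girth of $F$ is odd. Our subject is the densities in between. Write
$$N=\frac1{1-p}=k+\theta,\qquad k\in\mathbb N,\quad 0\le\theta<1 .$$

**Definition 1.1.** *Let $\mathcal L(p)$ consist of the graphons of edge density $p$ that are the join of $k-1$ independent sets of equal measure and one balanced bipartite graphon with constant density between its sides. Let $\lambda_F(p)=\min\{t(F,W):W\in\mathcal L(p)\}$.*

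*We call $F$ **tame** at $p$ if $g_F(p)=\lambda_F(p)$ and every minimizer is the join of $k-1$ independent sets of equal measure and one regular triangle-free graphon.*

This is the construction proposed for $C_5$ in [2]. Computing $\lambda_F(p)$ is a minimization in one real variable.

A *cherry* is a path with two edges. If $F$ contains a triangle, let $c(F)$ be the number of its cherries divided by the number of its triangles. Then $c(F)\ge3$, with equality only for disjoint unions of cliques, for which $g_F=\lambda_F$ by [14]. An *even hole* is an induced cycle of even length. Chordal graphs, for example, have none.

**Theorem 1.2.** *There is an absolute constant $c_0$ with the following property. If $F$ contains a triangle, has no even hole, and $c(F)\ge c_0$, then there is $p_0<1$ such that $F$ is tame at every $p\in[p_0,1)$.*

**Theorem 1.3.** *Let $F$ be any graph that contains a triangle and has $c(F)>3$. There are $\epsilon>0$ and $p_0<1$ such that $F$ is tame whenever $p\ge p_0$ and $\theta\ge1-\epsilon$. If $F$ has no even hole, it is also tame whenever $p\ge p_0$ and $\theta\le\epsilon$.*

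Thus $g_F$ is known exactly on a positive proportion of all high densities for every graph containing a triangle.

**Corollary 1.4.** *If $F$ contains a triangle and $c(F)\ge c_0$, then $g_F(p)=\lambda_F(p)-O_F((1-p)^4)$, whether or not $F$ has an even hole.*

These results do not determine $g_F$ at all densities. They need $p$ close to $1$ and say nothing about triangle-free graphs. When $c(F)<c_0$, they leave open the range $\epsilon<\theta<1-\epsilon$. We have not computed $c_0$.

Like Kim [6], we expand $t(F,W)$ in the complement of $W$. We find the approximate structure of a minimizer by repeatedly deleting a random neighborhood, which is the pivot procedure of Ailon, Charikar and Newman [1]. We analyze it with the inequality that Chao and Dong [3] used to reprove Chase's theorem [4]. The step from approximate to exact structure follows the general plan of [9, 12].

Section 2 introduces our parameters, Section 3 contains the proofs, and Section 4 treats examples. A glossary closes the paper.

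## 2. Parameters

Let $F$ have $\tau\ge1$ triangles. Put $c=c(F)>3$ and $\kappa=c-3$, so $F$ has $\kappa\tau$ induced cherries. The symbol $o(1)$ refers to $N\to\infty$ with $F$ fixed, uniformly in $\theta$. We put $\eta=1-\theta$ and ignore null sets.

We scale the underlying space $\Omega$ to have total measure $N$. We write $|A|$ for the measure of a set, and $\hom$ for homomorphism integrals in this measure. For a graphon $W$, let
$$U=1-W,\qquad d(x)=\int U(x,y)\,dy,\qquad P=\int d^2,\qquad T=\hom(K_3,U).$$
If $W$ has edge density $p$, then $\int d=N$, and we put
$$V=\int(d-1)^2=P-N,\qquad \delta=P-T\ge0 .$$

Inclusion–exclusion gives
$$t(F,W)=\sum_{A\subseteq E(F)}(-1)^{|A|}N^{-\mathrm{rk}\,A}\prod_C\frac{\hom(C,U)}N,$$
where $C$ runs over the non-trivial components of $A$ and $\mathrm{rk}\,A=\sum_C(v(C)-1)$. Separating the terms of rank at most 2, we obtain
$$t(F,W)=f\Big(\int d\Big)+\tau N^{-3}\Phi(U),\qquad \Phi=cP-T+R, \tag{1}$$
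where the function $f$ depends only on $F$ and $N$. So a minimizer minimizes $\Phi$ subject to $\int d=N$.

The remainder $R$ is a polynomial, with bounded coefficients, in the numbers $\hom(C,U)/N$. Hence, if $d=O_F(1)$, its first derivatives with respect to the numbers $\hom(C,U)$ are $O_F(1/N)$, and its second derivatives are $O_F(1/N^2)$.

**Lemma 2.1.** *If $\int d=N$ and $d=O_F(1)$, then $\hom(C,U)=N+O_F(V+\delta)$ for every connected $C\subseteq F$ with at least one edge.*

*Proof.* Let $C$ be a tree. Consider the measure on $\Omega^{V(C)}$ with density $\prod_{uv\in E(C)}U(x_u,x_v)\big/\prod_u d(x_u)^{\deg u-1}$. All its marginals equal $d(x)\,dx$, and $\hom(C,U)$ is the integral of $\prod_u d(x_u)^{\deg u-1}$ against it. Expand this product around $d=1$. Since $\int(d-1)d=V$, we get $N+O_F(V)$.

In general, compare $C$ with a spanning tree. The difference is at most a constant times a sum of numbers $\delta_j$, where $\delta_j$ counts $j$-edge paths in $U$ whose ends are joined in $W$. We have $\delta_2=\delta$. Splitting according to whether the first and the penultimate vertex are joined in $U$ or in $W$ gives $\delta_j=O_F(\delta_{j-1}+\delta)$. □

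Given a partition $\Omega=V_1\cup V_2\cup\cdots$, let
$$s_i=|V_i|,\qquad Q_i=\int_{V_i}d,\qquad D_i=Q_i/s_i .$$
For $x\in V_i$, put $s(x)=s_i$ and $D(x)=D_i$. Let $d_0(x)$ be the $U$-degree of $x$ into $V_i$, and let $m_j(x)$ be its $U$-degree into $V_j$ for $j\ne i$.

The *missing degree* of $x$ is $m=\sum_j m_j$, and its *bad degree* is $b=s-d_0$. We put $m_*=\max_j m_j$. Let $M_i,B_i$ be the integrals of $m,b$ over $V_i$, and let $M,B$ be their totals. Thus $Q_i-s_i^2=M_i-B_i$. Finally, let
$$\mathrm{Var}=\int(d-D)^2,\qquad T_B=\sum_i\hom(K_3,W[V_i]),\qquad \psi(s,Q)=\kappa\frac{Q^2}s+3sQ-s^3 .$$

For any graphon $U$ on a set of measure $s$ with $\int d=Q$, inclusion–exclusion gives
$$3P-T=3sQ-s^3+\hom(K_3,1-U). \tag{2}$$

**Lemma 2.2.** *For every partition and every $X\subseteq\Omega$,*
$$cP-T\ge\sum_i\psi(s_i,Q_i)+\kappa\mathrm{Var}+T_B+3\int m(2d_0-s)+3\int_Xm(m-m_*)-|X|^3 .$$

*Proof.* We have $\kappa P=\kappa\sum Q_i^2/s_i+\kappa\mathrm{Var}$. Let $U_0$ agree with $U$ inside the parts and vanish elsewhere. By (2), the value of $3P-T$ at $U_0$ is $\sum(3s_iQ_i-s_i^3)-3\int ms+T_B$.

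Passing from $U_0$ to $U$ increases $3P$ by $6\int md_0+3\int m^2$. The triangles that meet exactly two parts contribute at most $3\int\sum_jm_j^2$ to $T$. Those that meet three parts contribute at most $3\int_{\Omega\setminus X}(m^2-\sum_jm_j^2)+|X|^3$. It remains to use $\sum_j m_j^2\le mm_*$. □

For $s^2/2\le Q\le s^2$, let $J(s,Q)$ be the balanced bipartite graphon of constant density on a set of measure $s$ whose complement has $\int d=Q$. Let $\Psi(\mathbf s,\mathbf Q)$ be the value of $\Phi$ for the join of the graphons $J(s_i,Q_i)$. By (2),
$$\Psi=\sum_i\psi(s_i,Q_i)+\tilde R(\mathbf s,\mathbf Q),$$
where $\tilde R$ is the corresponding value of $R$. This is a rational function, and we also use it when some $Q_i>s_i^2$. For $1/2\le s_i\le3$ and bounded $Q_i$, its first and second partial derivatives are $o(1)$. With $D=Q/s$, the first two derivatives of $\psi$ in the direction $(1,x)$ are
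$$\kappa x^2-\kappa(D-x)^2+3s(D+x-s)\qquad\text{and}\qquad \frac{2\kappa(x-D)^2}s+6(x-s). \tag{3}$$

We quote two results about a bipartite graph $H$ with a fixed bipartition and a non-negative kernel $K$ of mean 1 on a product of two probability spaces. Both assert that $t(H,K)\ge1$. This holds if $H$ is a forest (Sidorenko [15]). It also holds if $K\le2$ and $\|K-1\|_\square$ is small enough in terms of $H$ (Lovász [7]).

**Lemma 2.3.** *Suppose that all parts have measure in $[1/2,3]$.*

*(a) If $F$ has no even hole, $M=0$, and $Q_i\ge s_i^2/2$ for all $i$, then $R(U)\ge\tilde R(\mathbf s,\mathbf Q)-o(1)(\mathrm{Var}+T_B)$.*

*(b) Suppose that $B=0$ and that $U$ vanishes between distinct parts, except between $V_1$ and $V_2$. Let $\bar U$ be obtained by averaging $U$ on $V_1\times V_2$. If $F$ has no even hole, or if this average is small enough in terms of $F$, then $R(U)\ge R(\bar U)-o(1)\mathrm{Var}$.*

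*Proof.* (a) Write $\hom(F,W)$ as a sum, over maps $\varphi$ from $V(F)$ to the parts, of $\prod_i\hom(F[\varphi^{-1}(i)],W[V_i])$. Replacing $W[V_i]$ by $J(s_i,Q_i)$ increases no factor. For forests this is Sidorenko's inequality. Every other induced subgraph of $F$ contains an odd cycle, so its factor becomes zero.

Now consider the maps that send an induced cherry or a triangle to one part, and the remaining vertices to distinct other parts. Their contribution drops by $(1-o(1))N^{v(F)-3}\tau(\kappa\mathrm{Var}+T_B)$. By (1), $\Phi$ drops by at least $(1-o(1))(\kappa\mathrm{Var}+T_B)$. By (2), $cP-T$ drops by exactly $\kappa\mathrm{Var}+T_B$. The claim follows.

(b) Argue in the same way with $V_1\cup V_2$ as one part. Only bipartite induced subgraphs of $F$ contribute there, and one of the two quoted results applies to each. □

**Lemma 2.4.** *Let $c\ge c_1>3$, let $\zeta$ be small in terms of $c_1$, and let $N$ be large with $\theta>0$. Suppose that the join of $k$ graphons $J(s_i,Q_i)$ is a minimizer, where $Q_i>s_i^2/2$, $1-\zeta\le s_i\le2+\zeta$ and $|D_i-1|\le\zeta$. Then it belongs to $\mathcal L(p)$.*

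*Proof.* The parameters minimize $\Psi$ locally, subject to $\sum s_i=\sum Q_i=N$ and $Q_i\le s_i^2$. Since $\sum s_i^2\ge N^2/k>N$, we may assume that $Q_1<s_1^2$.

Suppose that also $Q_2<s_2^2$. Stationarity in $Q_1,Q_2$ gives $2\kappa(D_1-D_2)=-3(s_1-s_2)+o(1)$. Move the two parts in the directions $\pm(1,x)$, where $x=\frac{D_1+D_2}2-\frac3{2\kappa}$. By (3) and $s_i\ge D_i$, the second derivative of $\Psi$ is at most
$$\frac9\kappa\left(\frac{1+(s_1-s_2)^2/4}{1-\zeta}-2\right)+o(1)<0,$$
a contradiction. So $Q_i=s_i^2$ for all $i\ge2$.

Let $\mu$ and $\Lambda=2\kappa D_1+3s_1+o(1)$ be the derivatives of $\Psi$ in $s_1$ and $Q_1$. Vary $s_i$ along $Q_i=s_i^2$ and compensate in the first part. This gives
$$3(c-1)s_i^2+\chi(s_i)-2\Lambda s_i=\mu .$$
Here $\chi$ comes from $\tilde R$, is the same polynomial for all $i\ge2$, and satisfies $\chi'=o(1)$. For $|s_i-1|\le\zeta$, the left side has derivative at least $2\kappa-O(c\zeta)-o(1)>0$. Hence $s_2=\dots=s_k$. □

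## 3. General Results

### 3.1. Common Definitions and Auxiliary Results

Fix $c_1>3$, assume that $c\ge c_1$, and put $d_*=(c_1-3)/(2c_1)$. Let $W$ be a minimizer, with $N$ large in terms of $F$.

**Lemma 3.1.** *We have $(c-1)V+\delta\le(1+o(1))(\theta-\theta^3)$ and $\max(d_*,1-4/c)\le d\le1+6/c$.*

*Proof.* Let $F$ have $e$ edges. Let $\Gamma(x,y)$ be half the sum, over ordered edges $(u,v)$ of $F$, of the density of $F-uv$ with $u,v$ mapped to $x,y$. This is the gradient of $t(F,\cdot)$. By minimality there is $\Lambda\ge0$ such that $\Gamma\le\Lambda$ where $W>0$ and $\Gamma\ge\Lambda$ where $W<1$.

The mean of $W\Gamma$ is $e\,t(F,W)\ge e(1-e/N)$, so $\Lambda\ge e(1-e/N)$. As $F$ has a vertex of degree at least 2, we have $\Gamma(x,y)\le e-d(x)/(2N)$. Hence $d\le2e^2$.

By Lemma 2.1,
$$\Phi=\Phi_0+(c-1)V+\delta+o(1)(V+\delta),$$
where $\Phi_0$ does not depend on $U$. The regular member of $\mathcal L(p)$ has $V=0$, and $\delta=\theta-\theta^3$ by (2). This proves the first assertion.

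The gradient of $\Phi$ is
$$c\big(d(x)+d(y)\big)-3\int U(x,z)U(y,z)\,dz+o(1).$$
For some $\Lambda'$, it is at most $\Lambda'$ where $U>0$ and at least $\Lambda'$ where $U<1$. Call $x$ *typical* if $|d(x)-1|\le N^{-1/4}$. The other vertices have measure $O(\sqrt N)$. So there are typical pairs with $U>0$ and typical pairs with $U<1$, which gives $2c-3-o(1)\le\Lambda'\le2c+o(1)$.

Every $x$ has typical $W$-neighbors, so $d(x)\ge1-3/c-o(1)$. If $U(x,y)>0$, then $c\,d(x)+\kappa\, d(y)\le2c+o(1)$. Together with the lower bound on $d(y)$, this gives $d(x)\le1+6/c-9/c^2+o(1)$. □

If $\theta=0$, then $V=\delta=0$. So $U$ is a disjoint union of cliques of measure 1 and $W$ is the Turán graphon, in agreement with [6]. From now on $\theta>0$. There are three cases.

- **Case I:** $\theta\le\epsilon$, and $F$ has no even hole.
- **Case II:** $\epsilon\le\theta\le1-\epsilon$, $F$ has no even hole, and $c\ge c_0$.
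- **Case III:** $\theta\ge1-\epsilon$.

First fix $0<\xi\le1/10$ with $3\xi+6\xi/(c_1-3)\le d_*/4$. In Cases I and III we then choose $\epsilon$ small. It depends only on $c_1$, unless $F$ has an even hole. In Case II the number $\epsilon$ is given, we also require $\xi\le\epsilon/10$, and we then choose $c_0$ large. In all cases $N$ is chosen last.

The symbol $\zeta$ denotes quantities, varying from line to line, that these choices make as small as we wish in absolute value. The constants $C$, and those implied by $O$ without a subscript, depend only on $c_1$ and $\xi$, and in Case II on $\epsilon$.

### 3.2. Neighborhood Removal Procedure

Here we construct partitions with boundedly many parts whose required properties are continuous in the cut distance. So we may replace $U$ by a large random sample from it, regarded as a finite graph of total measure $N$ with a loop at every vertex.

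**Procedure.** Start with $A=\Omega$. While $A\neq\emptyset$, choose $v_i\in A$ uniformly at random, let $S_i$ be its neighborhood in $A$, put $a_i=|S_i|$, and delete $S_i$ from $A$.

Since adjacency is symmetric, every function $f$ determined by the past satisfies
$$\mathbb E[a_if(v_i)\mid\text{past}]=\mathbb E\Big[\int_{S_i}f\ \Big|\ \text{past}\Big]. \tag{4}$$

Among any four vertices, the number of those that are adjacent to a triangle on the other three is at most the number of those that are adjacent to all the other three. (Check $K_4$, $K_4-e$, and the triangle with a pendant edge.) So, as in [3], the expected number of triangles destroyed in step $i$ is at most $\mathbb E\,a_i^3$. Also $P=\mathbb E\sum a_id(v_i)^2$ by (4). Therefore
$$\delta\ge\mathbb E\sum_ia_i\big(d(v_i)^2-a_i^2\big). \tag{5}$$

Let $L$ be the integral, over $x\in\Omega$, of the degree of $x$ into earlier pieces. The partition into pieces has $M=2L$, and (4) gives
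$$\mathbb EL=\mathbb E\sum_i a_i\big(d(v_i)-a_i\big).$$

**Lemma 3.2.** *In Cases I and III there is a partition into $k$ and $k+1$ parts, respectively, with $M+B+\sum(s_i-1)^2=O(\min(\theta,\eta))$.*

*Proof.* By (5), $\mathbb EL\le\delta/d_*$. We have $\sum a_i^2=N-M+B$, and $\mathbb E\sum a_i^2=N-\mathbb EL$ by (4). Hence $\mathbb EB=\mathbb EL$. Moreover, $\mathbb E\sum a_i(a_i-1)^2\le2V+2\delta$.

Take a run in which $L$, $B$ and $\sum a_i(a_i-1)^2$ are all $O(V+\delta)$. Add the pieces with $a_i\le1/2$, whose total measure is $O(V+\delta)$, to one large piece. The bound now follows from Lemma 3.1. The number of parts equals $N+\sum(s_i-1)^2+M-B$, so it is the integer nearest to $N$. □

**Lemma 3.3.** *In Case II there is a partition into $k$ parts with $M=\zeta$, $s_1=1+\theta+\zeta$, and $s_i=1+\zeta$ for $i\ge2$.*

*Proof.* Here $V=\zeta$, and $d=1+\zeta$ pointwise. Let $\rho_i=a_i/d(v_i)$, and let $\phi$ be the function of period 1 that equals $x-x^3$ on $[0,1]$. By (5) and Lemma 3.1,
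$$\mathbb E\sum\phi(\rho_i)\le\phi(\theta)+\zeta .$$

For $f=1/d-1$ we have $\sum\rho_i=N+\sum a_if(v_i)$ and $\int f=O(V)$. By (4), the terms $a_if(v_i)-\int_{S_i}f$ are martingale differences. The sum of their second moments is $O(\int f^2)=O(V)$. So $\sum\rho_i=N+\zeta$ in $L^2$.

For $x,y\in[0,1]$, the difference $\phi(x)+\phi(y)-\phi(x+y)$ equals $3xy(x+y)$ if $x+y\le1$, and $3(1-x)(1-y)(x+y)$ otherwise. Thus $\phi$ is subadditive, and strictly so unless one argument is an integer. It follows that $\sum\phi(\rho_i)=\phi(\theta)+\zeta$ in $L^1$. Call a run *good* if $\sum\rho_i=N+\zeta$ and $\sum\phi(\rho_i)=\phi(\theta)+\zeta$. A run is good with probability $1-\zeta$.

In a good run, strict subadditivity shows that every subsum of the $\rho_i$ is within $\zeta$ of $0$ or of $\theta$ modulo 1. Consider the terms close to an integer. Their distances from the integers have sum $\zeta$, since otherwise some subsum would fall between these two neighborhoods. Exactly one term is close to $\theta$, because $\sum\phi(\rho_i)<2\phi(\theta)-\zeta$. So exactly $k$ terms are close to 1. Since $a_i(d(v_i)-a_i)=O(\phi(\rho_i))$, the runs that are not good are negligible in expectation. Hence
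$$\mathbb EL=\theta\eta+\zeta .$$

Let $S_0$ denote the first piece with $\rho_i\in[\epsilon/2,1-\epsilon/2]$, and let $L'$ be the contribution to $L$ of the later pieces. By (4), $\mathbb EL'=\zeta$. Let $B_0$ be the total bad degree in $S_0$, and let $L''$ count the edges between distinct pieces other than $S_0$. In a good run, counting the edges at $S_0$ gives
$$L\ge\theta\eta+B_0+L''-L'-\zeta .$$
So some good run has $B_0+L''=\zeta$ and $\sum a_i(d(v_i)-1)^2=\zeta$.

In this run, add the tiny pieces to a large one. Then change $U$ by $\zeta$ in $L^1$ to obtain parts $S_0,S_1,\dots,S_k$ such that:

- $S_0$ is a clique of measure $s_0=\theta+\zeta$;
- there are no edges between $S_i$ and $S_j$ for $1\le i<j$;
- the numbers $\sigma_j=s_j-1$, $j\ge1$, satisfy $\sum\sigma_j^2=\zeta$ and $\sum\sigma_j=\zeta$.

Let $T_j=\hom(K_3,W[S_0\cup S_j])$. By (2), the triangles of $U$ that meet $S_j$ contribute to $T$ exactly
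$$1+\sigma_j^3+3(1-\sigma_j)(Q_j-s_j)+3\int_{S_j}(d-1)^2+3s_0(s_j^2-Q_j)+3(s_0-s_j)M_j+3\int_{S_0}m_j^2-T_j .$$
We have $\sum(Q_j-s_j)=\zeta$, $\sum(s_j^2-Q_j)=\zeta$, and $m=\eta+\zeta$ in $L^1(S_0)$. Summing over $j$ and using the Cauchy–Schwarz inequality, we get
$$T=k+\theta^3-3\int_{S_0}\sum_jm_j(m-m_j)-\sum_jT_j+\zeta .$$
But $T=N+V-\delta\ge k+\theta^3-\zeta$, so both subtracted terms are $\zeta$.

Now $T_j\ge\int_{S_0}(B_j-2s_jm_j(y))_+\,dy$. Hence there are $y\in S_0$ and $j$ with $m(y)-m_j(y)=\zeta$ and $\sum_{i\ne0,j}B_i=\zeta$. Since $M_i=B_i+Q_i-s_i^2$, also $\sum_{i\ne0,j}M_i=\zeta$. Take $V_1=S_0\cup S_j$. □

We return to the graphon $U$ and make one adjustment to the partition. Move every vertex with $m>\xi/2$ to the part in which its $U$-degree is largest. The moved set has measure $O(M)$, so Lemmas 3.2 and 3.3 remain valid. Put $X=\{x:m(x)>\xi\}$ for the new partition. Then
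$$m_*\le d_0+\zeta\ \text{ everywhere},\qquad |X|\le M/\xi=\zeta,\qquad c(D_i-1)^2=\zeta\ \text{ for all }i. \tag{6}$$
The last estimate follows from Lemma 3.1.

### 3.3. Exact Structure in Cases I and II

Deleting the $U$-edges between parts changes $R$ and $\tilde R$ by $o(1)M$. Afterwards the variance is at most $2\mathrm{Var}+O(M)$. So Lemma 2.3(a) gives
$$R(U)\ge\tilde R(\mathbf s,\mathbf Q)-o(1)(M+\mathrm{Var}+T_B). \tag{7}$$

The parameters $(\mathbf s,\mathbf Q)$ need not describe a graphon, because $Q_i>s_i^2$ is possible. We repair this first.

**Claim 3.4.** *There is a join $W'$ of $k$ graphons $J(s_i',Q_i')$, of edge density $p$, such that*
$$\Phi(U')\le\Psi(\mathbf s,\mathbf Q)+(3\theta^2+\zeta)\sum_i(M_i-B_i)_+ .$$

*Proof of Claim.* While some $Q_i>s_i^2$, choose $j$ with $Q_j<s_j^2$. Such a $j$ exists because $\sum s_j^2>N$. In Case II take $j=1$. Transfer multiples of $(1,D_i)$ from $(s_j,Q_j)$ to $(s_i,Q_i)$ until one of the two parts satisfies $Q=s^2$.

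The process ends after moving a total measure of $(1+\zeta)\sum(M_i-B_i)_+=\zeta$. It multiplies $\max_i|D_i-1|$ by at most $1+\zeta$. By (3) and (6), $\Psi$ changes throughout at the rate $3(s_j-1)^2+\zeta=3\theta^2+\zeta$. ∎

Put $z=2d_0-s+(m-m_*)\mathbf 1_X$. Lemma 2.2, (7) and Claim 3.4 give
$$\Phi(U)-\Phi(U')\ge(1-o(1))(\kappa\mathrm{Var}+T_B)+3\int mz-3\theta^2\sum_i(M_i-B_i)_+-\zeta M. \tag{8}$$
We show that the right side is at least $M/C$. Let $I=\int_{\Omega\setminus X}m$. Then $\int_Xm\le I+|X|^2$, so $I\ge(1/2-\zeta)M$.

**Case I.** Outside $X$ we have
$$3mz\ge3m(1-3\xi)-6m|d-D|\ge3m(1-d_*/4)-\frac\kappa2(d-D)^2 .$$
On $X$ we have $z\ge d-s-\zeta\ge d_*-1-\zeta$, by (6). As $\theta=\zeta$, the right side of (8) is at least $\frac94d_*I-\zeta M\ge d_*M$.

**Case II.** Split $I=I_1+I_2$ into the contributions of $V_1$ and of the other parts. Recall that $d=1+\zeta$ pointwise.

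Outside $X$, we have $z\ge\eta-3\xi$ on $V_1$ and $z\ge1-3\xi$ elsewhere. On $X\setminus V_1$ we have $z\ge-\zeta$. Since $m-b=d-s=\zeta$ outside $V_1$, and $M_1<B_1$, we also have
$$\sum_i(M_i-B_i)_+\le I_2+\zeta|X| .$$

Now let $x\in X\cap V_1$. Then $z\ge\max(\eta-2m,-\theta)-\zeta$. The function $f=W(x,\cdot)\mathbf 1_{V_1\setminus X}$ has integral $\theta+m(x)+\zeta$, and $b=\theta+\zeta$ in $L^1(V_1)$. From $f(y)f(y')\ge f(y)+f(y')-1$ we get
$$\iint f(y)W(y,y')f(y')\ge\theta\,(2m(x)-\eta)_+-\zeta .$$
Counting triangles with exactly one vertex in $X$ yields $T_B\ge3\int_{X\cap V_1}\theta(2m-\eta)_+-\zeta|X|$.

For $0\le m\le1$,
$$m\max(\eta-2m,-\theta)+\theta(2m-\eta)_+\ge-\theta\eta m .$$
Indeed, the left side is non-negative if $2m\le\eta$. It equals $(\theta-m)(2m-\eta)\ge-\theta(m-\theta)_+$ if $\eta\le2m\le1$, and it equals $\theta(m-\eta)$ if $m\ge1/2$.

Finally, $\int_{X\cap V_1}m\le I_2+|X|^2$. So the right side of (8) is at least
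$$3(\eta-3\xi)I_1+3(1-3\xi-\theta^2-\theta\eta)I_2-\zeta M=3(\eta-3\xi)I-\zeta M\ge\eta M .$$

In both cases minimality forces $M=0$, and then (8) forces $\mathrm{Var}=T_B=0$. Thus $W$ is a join of $k$ regular triangle-free graphons. The graphon $W'$ has the same parameters and is also a minimizer. By Lemma 2.4, $F$ is tame at $p$.

### 3.4. Exact Structure in Case III

Now there are $k+1$ parts, and $M,B=O(\eta)$. Order the parts so that $M_1\ge M_2\ge\cdots$. Put
$$r=\sum_{i\ge3}M_i,\qquad \sigma_i=s_i-1,\qquad h_i=D_i-1,\qquad u_i=D_i-s_i,\qquad \gamma_i=h_i+\frac{3u_i}\kappa .$$
We write $\|\cdot\|$ for the Euclidean norm. Note that $\sum\sigma_i=-\eta$, $\sum|u_i|=O(\eta)$, and $M=\eta+B-\|\sigma\|^2$.

**Claim 3.5.** *Let $G=\sum_i\big(\psi(s_i,Q_i)+3s_i(Q_i-s_i^2)\big)$. Then $cP-T\ge G+\frac\kappa2\mathrm{Var}+B/C$.*

*Proof of Claim.* Since $d_0=s-b$, Lemma 2.2 gives
$$cP-T\ge G+\kappa\mathrm{Var}+\int(3s-6m)b+3\int_Xm(m-m_*)-|X|^3 .$$
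Let $B'$ be the integral of $W$ over pairs that lie in a common part and avoid $X$. Then
$$\int_{\Omega\setminus X}(3s-6m)b\ge2B'+3\int_Xb-\zeta|X| .$$
By (6), a vertex of $X$ therefore contributes at least
$$6b(1-m)+3m(m+b-1)_+-\zeta\ge3b^2-\zeta .$$
The last inequality is clear if $m+b\le1$. If $m=1-b+y$ with $y\geq0$, it follows from $2b^2+y(1-3b)+y^2\ge b^2+(b-y)^2$, which holds for $b\le1$.

On $X$ we have $d-D=m-b+\zeta$ and $m>\xi$. So, after adding $\frac\kappa2(d-D)^2$, each vertex of $X$ contributes at least $1/C$. Finally, $B\le B'+4|X|$. ∎

**Claim 3.6.** *We have $\kappa\|\gamma\|^2+\mathrm{Var}+B+Mr\le\zeta\eta^2$.*

*Proof of Claim.* Using $\sum s_i=\sum Q_i=N$, direct expansion gives
$$G=(c-1)N+2\eta+\kappa\|\gamma\|^2-\Big(6+\frac9\kappa\Big)\|u\|^2+\sum_i(\kappa\sigma_ih_i^2+6\sigma_i^2u_i+2\sigma_i^3). \tag{9}$$
The last sum is at most $\zeta(\kappa\|\gamma\|^2+\eta^2)$ in absolute value.

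Let $H\subseteq F$ be connected, with $\beta_H$ bridges. Setting $U=1$ inside the parts changes $\hom(H,U)$ by $O_F(B)$. Expand the result according to which edges of $H$ run between parts. A term with exactly one such edge vanishes unless that edge is a bridge. A term with at least two is $O_F(M^2+\int m^2)$. Since $m=(d-D)+u_i+b$ on $V_i$, we obtain
$$\hom(H,U)=N+(\beta_H-v(H)+1)\eta+O_F(B+\mathrm{Var}+\|\gamma\|^2+\eta^2). \tag{10}$$

Compare $W$ with the member of $\mathcal L(p)$ whose two bipartite classes have $h_1=h_2=-3\eta/(2\kappa)$. Its other parts have measure $1+O(\eta/(\kappa k))$. So it satisfies $u_1=u_2=\eta/2+O(\eta^2)$, $\kappa\|\gamma\|^2=\zeta\eta^2$, and $cP-T=G$.

For $W$ itself, $M_i\le M/2$ for all $i$ and $M_3\le M/3$. Thus $\sum M_i^2\le M^2/2-Mr/6$, and therefore
$$\|u\|^2\le\frac{\eta^2}2-\frac{Mr}6+\zeta\eta^2+C\eta B .$$
The claim follows from minimality, Claim 3.5, (9) and (10). ∎

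Consequently $\|\sigma\|=O(\eta)$, $\kappa\|h\|^2=O(\eta^2)$ and $r=\zeta\eta$. Moreover, up to errors $\zeta\eta$,
$$u_1=u_2=\frac\eta2,\qquad h_1=h_2=-\frac{3\eta}{2\kappa},\qquad s_1=s_2,\qquad u_i=h_i=0\quad(i\ge3). \tag{11}$$
Put $\Delta=D_1-D_2$ and
$$\mathcal E=\eta r+B+\mathrm{Var}+\Delta^2 .$$
We construct $W'$ with $\Phi(U)\ge\Phi(U')+\mathcal E/C$.

Merge $V_1$ and $V_2$ into a part $Y$ with parameters $y=s_1+s_2$, $Q_Y=Q_1+Q_2$ and $D_Y=Q_Y/y$. With $\nu_i=Q_i-s_i^2$, we have the identity
$$G=\Big[\psi(y,Q_Y)+\sum_{i\ge3}\big(\psi(s_i,Q_i)+3s_i\nu_i\big)\Big]+\kappa\frac{s_1s_2}y\Delta^2+3(s_1-s_2)(\nu_1-\nu_2).$$
As $|\nu_1-\nu_2|\le r+B$, the last term is $\zeta\eta(r+B)$.

For each $i\ge3$, transfer $u_i\cdot(1,D_i)$ from $Y$ to the $i$-th part, so that $Q_i$ becomes $s_i^2$. By (3), the bracket changes at the rate
$$\kappa(D_Y-D_i)^2+12s_i(D_i-s_i)-3y(D_Y+D_i-y),$$
which lies in $[-C\eta,-5\eta]$ throughout, by (11). Let $W'$ be the join of the graphons $J$ with the resulting $k$ pairs of parameters. At the end the bracket equals $(cP-T)(U')$. Together with Claim 3.5, this gives
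$$(cP-T)(U)\ge(cP-T)(U')+\mathcal E/C. \tag{12}$$

**Claim 3.7.** $R(U)\ge R(U')-o(1)\mathcal E$.

*Proof of Claim.* Let $U_1$ equal 1 inside the parts $V_i$, agree with $U$ between $V_1$ and $V_2$, and vanish elsewhere. Let $\bar U_1$ be its average as in Lemma 2.3(b). Let $m'$ be the degree function of the $U$-edges discarded in this way, and put $M'=\int m'\le2r$.

From $m'\le m\le|d-D|+O(\eta)+b$ and the Cauchy–Schwarz inequality, we get $\int m'm=O(\mathcal E)$. Hence $\mathrm{Var}(U_1)=O(\mathcal E)$. The expansion used for (10) also gives
$$\hom(H,U)=\hom(H,U_1)+\beta_HM'+O_F(\mathcal E).$$

Next, $\hom(H,\bar U_1)$ and $\hom(H,U')$ are two values of one smooth function of the $k+1$ part sizes and the total missing degree. This function is symmetric in the first two sizes. Its partial derivatives are $v(H)+O_F(\eta)$ in the sizes and $\beta_H+O_F(\eta)$ in the missing degree.

Equalizing the first two sizes costs $O_F((s_1-s_2)^2)=O_F(\mathcal E)$, because $|s_1-s_2|=O(|\Delta|+r+B)$. The remaining changes of the sizes have sum zero and total absolute value $O(r+B)$. Counting edges shows that the missing degree grows by $M'+O(\mathcal E)$. Therefore
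$$\hom(H,U')=\hom(H,\bar U_1)+\beta_HM'+O_F(\mathcal E).$$

Since $\hom(H,U_1)-\hom(H,\bar U_1)=O_F(\eta)$, the bounds on the derivatives of $R$ give
$$R(U)-R(U')=R(U_1)-R(\bar U_1)+o(1)\mathcal E .$$
Lemma 2.3(b) finishes the proof. ∎

By (12), Claim 3.7 and minimality, $\mathcal E=0$. So $W$ is the join of $k-1$ independent sets and a regular bipartite graphon. The graphon $W'$ has the same parameters and is also a minimizer. By Lemma 2.4, $F$ is tame at $p$.

### 3.5. Proofs of the Main Results

*Proof of Theorems 1.2 and 1.3.* Cases I and III with $c_1=c(F)$ give Theorem 1.3. For Theorem 1.2, take $c_1=4$. As $F$ has no even hole, Cases I and III hold with an absolute constant $\epsilon$. Case II for this $\epsilon$ supplies an absolute constant $c_0\ge4$. □

*Proof of Corollary 1.4.* Let $F'$ be the disjoint union of $\tau$ triangles and $\kappa\tau$ cherries. It has the same numbers of triangles and cherries as $F$, and Theorem 1.2 applies to it.

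Consider graphons of edge density $p$ with $d\le3$ and $V+\delta=O(1)$. By (1) and Lemma 2.1, the difference $t(F,W)-t(F',W)$ is constant on them up to $O_F(N^{-4})$. By Lemma 3.1, they include a minimizer for $F$ and a minimizer for $F'$ that lies in $\mathcal L(p)$. Comparing these two graphons gives the result. □

## 4. Special Graphs

### 4.1. Books, wheels, and cliques minus an edge

The book with $t$ pages is the join of an edge and $t$ independent vertices. It is color-critical and chordal, and it has $c(F)=t+2$. So for $t\ge c_0$ and $p\ge p_0(t)$, Theorem 1.2 gives
$$g_F(p)=\min\Big\{(k-1)(k-2)x^2(1-2x)^t+2(k-1)xy\big((k-2)x+w\big)^t+yw\big((k-1)x\big)^t\Big\}.$$
The minimum is over $x\ge0$ and $0\le w\le y/2$ subject to $(k-1)x+y=1$ and $(k-1)x^2+y(y-w)=1-p$.

A wheel with an odd rim of length $\ell\ge5$ is color-critical, has no even hole, and has $c(F)=(\ell+5)/2$. Thus Theorem 1.2 covers all large odd wheels. For $K_r-e$ with $r\ge4$, Theorem 1.3 determines $g_F$ on both sides of every large Turán density.

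### 4.2. Graphs with an induced 4-cycle

Even holes are a real obstruction when $\theta$ is small. Suppose that $F$ has an induced $C_4$. Let $W\in\mathcal L(p)$ have parts of bounded scaled measure, and let its bipartite part have edge density in $(0,5/16]$. Replace that part by a uniformly weighted blow-up of the Clebsch graph with the same degree.

This graph is triangle-free, with eigenvalues $5$, $1$ and $-3$ of multiplicities $1$, $10$ and $5$. In the expansion from the proof of Lemma 2.3, the forest factors do not change, while the $C_4$ factor is multiplied by $1040/1250$. Every other changed term places at least five vertices in this part, and so is smaller by a factor $O_F(1/N)$. Hence $W$ is not a minimizer when $N$ is large.

## Glossary

- $c,\kappa$: the number of cherries of $F$ per triangle, and $c-3$.
- $N,k,\theta,\eta$: $N=1/(1-p)=k+\theta$ and $\eta=1-\theta$.
- $d,P,T$: the degree function, cherry count and triangle count of $U=1-W$.
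- $V,\delta$: the quantities $\int(d-1)^2$ and $P-T$.
- $m,b$: the missing and bad degrees for a partition, with totals $M$ and $B$.
- $\Phi,R$: the rescaled objective and its lower-order part, see (1).
- $\Psi$: the value of $\Phi$ on a join of the graphons $J(s_i,Q_i)$.
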